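# Exact Capacity and Short-Packet Rates of Noncoherent Multiple-Antenna Rayleigh-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—The capacity of the multiple-antenna Rayleigh block-fading channel without *a priori* channel state information has been known only through bounds and asymptotic expansions. We prove that unitary space-time modulation (USTM) achieves it exactly, at finite SNR and finite coherence interval, under explicit conditions. At every SNR, these conditions hold once the coherence interval is long enough. USTM on $m$ antennas, where $m$ is the smaller array size, is also exactly optimal above a finite SNR whenever the coherence interval exceeds $m$ plus the number of receive antennas. For packets spanning sufficiently many coherence intervals, we prove a conjecture of Durisi *et al.* on their converse bound, and show that their achievability and converse bounds differ by at most $\ln n+O(1)$ nats at blocklength $n$, uniformly in the coherence interval. As a consequence, the rate-maximizing coherence interval grows as $n^{1/3}(\ln n)^{2/3}$, and the best rate approaches the coherent capacity as $(n^{-1}\ln n)^{1/3}$. We give both constants.

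## I. Introduction

A receiver that is not told the fading coefficients must learn them from the packet itself. The block-fading model of Marzetta and Hochwald [2] accounts for this cost. Its natural input is USTM [3], which carries the information in a uniformly distributed subspace. USTM is known to approach capacity in certain limits, but has not been shown to achieve it.

Durisi, Koch, Östman, Polyanskiy, and Yang [1] used USTM to bound the maximum coding rate of short packets. Their numerical results raise three questions. Is USTM optimal, or only nearly so? Are the two bounds close for all coherence intervals, as the plots suggest? Over how many independent fading blocks should a packet be spread?

*Contributions:*

- We determine the capacity exactly in an explicit region of SNRs, coherence intervals, and array sizes (Theorem 1). In the high-SNR regime of Zheng and Tse [5], apart from its boundary, we show that their asymptotically optimal input is exactly optimal above a finite SNR (Theorem 2).
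- In the region of Theorem 1, and for sufficiently many blocks, we identify the worst-case codeword in the converse bound of [1]. This determines the maximum coding rate up to $O(\ln n/n)$, uniformly in the coherence interval (Theorem 3).
- We solve the tradeoff between diversity and channel-estimation cost to first order (Theorem 4).

All of these results rest on one inequality, obtained by a change of variables on the Grassmann manifold (Lemma 1).

*Notation:* We write $T,M,N$ for the quantities called $n_c,m_t,m_r$ in [1], and $m=\min\{M,N\}$. The Frobenius and operator norms are $\|\cdot\|$ and $\|\cdot\|_{\rm op}$. Rates are in nats, and $Q$ is the Gaussian tail function. We set
$$\phi(x)=x-\ln(1+x)=x^2\int_0^1\frac{u\,du}{1+ux}.$$
For a matrix $A$ with real eigenvalues above $-1$, we write $\operatorname{tr}\phi(A)=\operatorname{tr}A-\ln\det(I+A)$.

## II. System Model

There are $M$ transmit and $N$ receive antennas, and the fading is constant over $T$ channel uses. In each coherence interval,
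$$Y=XH+W,$$
where $X\in\mathbb C^{T\times M}$, and $H\in\mathbb C^{M\times N}$ and $W\in\mathbb C^{T\times N}$ have independent $\mathcal{CN}(0,1)$ entries. These are independent across intervals and unknown at both ends. The capacity is
$$C=\frac1T\sup I(X;Y),\qquad \mathbb E\|X\|^2\le T\rho .$$
Except in Theorem 2, we assume $T>M+N$. Let
$$\mu=T\rho/M,\qquad \alpha=\mu/(1+\mu).$$
The USTM input is $X=\sqrt\mu\,U$, where $U$ is isotropically distributed and $U^HU=I_M$. We denote its output density by $f$.

## III. Maximum Coding Rate

As in [1], a codeword spans $l$ coherence intervals, has length $n=lT$, and has energy exactly $T\rho$ in each interval. We denote by $R^*(l,T,\epsilon,\rho)$ the largest rate achievable with maximal error probability $\epsilon$.

Let $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_M)$ contain the eigenvalues of $X^HX$. When $X$ is sent, the law of the information density $\ln(f(Y|X)/f(Y))$ depends only on $\Sigma$. We denote this random variable by $\imath_\Sigma$, and by $\imath_0$ when $\Sigma=\mu I$.

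We use two bounds from [1, Sec. V], with all antennas active; they are derived from [7]. In both, the summands are independent. By the dependence-testing (DT) bound, a code of size $L$ exists whenever
$$\mathbb E\exp\Big(-\Big[\sum_{k=1}^l\imath_{0,k}-\ln(L-1)\Big]^+\Big)\le\epsilon. \tag{1}$$
By the relaxed meta-converse (MC) bound,
$$nR^*\le\sup_{\{\Sigma_k\}}\ \inf_{\gamma>0}\Big\{\gamma-\ln\Big[\Pr\Big\{\sum_{k=1}^l\imath_{\Sigma_k}\le\gamma\Big\}-\epsilon\Big]^+\Big\}, \tag{2}$$
where $\operatorname{tr}\Sigma_k=T\rho$. Let $R_{\rm DT}$ and $R_{\rm MC}$ be the resulting bounds on $R^*$. It is conjectured in [1, Sec. VII] that the supremum in (2) is attained by matrices whose nonzero entries are equal.

## IV. Relation to Previous Results

*Ergodic capacity:* The optimal input can be taken to be an isotropic matrix times a random diagonal matrix [2], but the law of the diagonal factor was left open. The mutual information of USTM was computed in [4]. For $T\ge m+N$, Zheng and Tse [5] showed that USTM on $m$ antennas is within $o(1)$ of capacity as $\rho\to\infty$. For $T<M+N$ and $M\le\min\{N,T/2\}$, a different input is needed at high SNR [6]. To our knowledge, exact optimality of USTM at finite $T$ and $\rho$ has not been proved before.

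*Outage capacity:* As $T\to\infty$ with $l=1$, the conjecture of [1] corresponds to Telatar's conjecture [12]. The latter is true for $N=1$ [13] and has a counterexample for $M=N=2$ [14]. Some restriction on the parameters is therefore to be expected.

*Finite-blocklength expansions:* The normal approximations of Lancho, Koch, and Durisi [9] and of Qi and Koch [10] keep $T$ fixed and become accurate as $l$ and $\rho$ grow. The quasi-static expansion of [11] has $l=1$. The interior optimum observed in [1] and [8] lies between these regimes, and locating it requires estimates that are uniform in $T$.

## V. Exact Capacity

### A. Output Distribution Induced by USTM

Let $P=UU^H$ and $P^\perp=I-P$. Then
$$f(Y)=\frac{e^{-(1-\alpha)\|Y\|^2-\Psi(Y)}}{\pi^{TN}(1+\mu)^{MN}},\qquad \Psi(Y)=-\ln\mathbb E\,e^{-\alpha\|P^\perp Y\|^2}. \tag{3}$$
A determinantal formula for $f$, and hence for $\Psi$, is given in [1, Lemma 1].

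The function $\Psi$ depends only on the eigenvalues of $G=Y^HY$, and we also write it as $\Psi(G)$. Explicitly, $\Psi(G)=-\ln\mathbb E\,e^{-\alpha\operatorname{tr}(GA)}$, where $A$ is the leading $N\times N$ block of $P^\perp$. Thus $\Psi$ is concave in $G$, and $0\le\Psi(G)\le\operatorname{tr}G$.

We denote by $\mathbb E_Y$ the expectation over $U$ under its posterior law given $Y$. This law has density $e^{\Psi(Y)-\alpha\|P^\perp Y\|^2}$ with respect to the isotropic law.

### B. A Comparison Inequality

**Lemma 1.** For every $Y$ and every positive definite $T\times T$ matrix $B$,
$$\Psi(BY)-\Psi(Y)\le\mathbb E_Y\Big[T\ln\det(U^HB^2U)+\alpha\operatorname{tr}\{(B^2-I)P^\perp YY^HP^\perp\}\Big]-M\ln\det B^2 .$$

*Proof:* Let $Z$ be a standard complex Gaussian $T\times M$ matrix. The column space of $B^{-1}Z$ has density
$$w(U)=(\det B^2)^M\det(U^HB^2U)^{-T}$$
with respect to the uniform law. This is the complex form of the angular Gaussian law [16]. It follows by averaging the likelihood ratio $(\det B^2)^Me^{-\operatorname{tr}Z^H(B^2-I)Z}$ over the Wishart matrix $Z^HZ$.

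Let $P_B$ be the projection onto the column space of $BU$. If $U$ is weighted by $w$, then $P_B$ is uniformly distributed. Moreover, $P_B^\perp BP=0$, so $\|P_B^\perp BY\|\le\|BP^\perp Y\|$. Hence
$$e^{-\Psi(BY)}=\mathbb E\big[w(U)e^{-\alpha\|P_B^\perp BY\|^2}\big]\ge e^{-\Psi(Y)}\,\mathbb E_Y\big[w(U)e^{-\alpha\|BP^\perp Y\|^2+\alpha\|P^\perp Y\|^2}\big].$$
Jensen's inequality completes the proof. ∎

Fix a $T\times M$ matrix $U_0$ with orthonormal columns, and put $P_0=U_0U_0^H$. Let $Y$ be the output produced by $\sqrt\mu\,U_0$, and let $U$ be drawn from the posterior given $Y$. Define
$$\Omega=U_0^HPU_0,\qquad \Delta=\frac{\Sigma-\mu I}{1+\mu}.$$
The matrix $\Omega$ satisfies $0\preceq\Omega\preceq I$. It measures the overlap between the transmitted subspace and the posterior sample.

**Lemma 2.** For every diagonal $\Sigma\succeq0$, the variables $\imath_\Sigma$ and $\imath_0$ can be coupled so that
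$$\imath_\Sigma\le\imath_0+\operatorname{tr}(\Delta\Lambda)-T\,\mathbb E_Y\operatorname{tr}\phi(\Omega\Delta)+(M+N)\operatorname{tr}\phi(\Delta), \tag{4}$$
where
$$\Lambda=\mathbb E_Y\big[T\Omega+\alpha U_0^HP^\perp YY^HP^\perp U_0\big]+(1-\alpha)U_0^HYY^HU_0-(M+N)I .$$
Moreover, $\mathbb E[\Lambda\mid\imath_0]$ is a multiple of $I$, and the law of $\Omega$ is invariant under unitary conjugation.

*Proof:* Take $B^2=I+U_0\Delta U_0^H$. Then $BY$ is distributed as the output produced by $U_0\Sigma^{1/2}$. Evaluating $\imath_\Sigma$ at $BY$ and $\imath_0$ at $Y$, we obtain from (3)
$$\imath_\Sigma-\imath_0=\Psi(BY)-\Psi(Y)+(1-\alpha)\operatorname{tr}(\Delta U_0^HYY^HU_0)-N\ln\det(I+\Delta).$$
Since $\det(U^HB^2U)=\det(I+\Omega\Delta)$, Lemma 1 gives (4).

For any unitary $V$, multiplying $Y$ by $U_0VU_0^H+P_0^\perp$ preserves the law of $Y$ and the value of $\imath_0$. It conjugates $\Lambda$ and the posterior law of $\Omega$ by $V$. This proves the last two claims. ∎

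### C. Capacity

Define
$$\kappa_1=\frac{M(1+\rho)^2}{M(1+\rho)^2+N\rho^2},\qquad \kappa_2=\frac{2M}{\rho}\ln\Big(1+\frac\rho M\Big).$$
Let $\kappa=\min\{\kappa_1,\kappa_2\}$ if $M\le N$, and $\kappa=\kappa_1$ otherwise. Note that $\kappa$ does not depend on $T$.

**Theorem 1.** Let $T>M+N$, and suppose that one of the following holds:

(a) $\kappa\le1/5$ and $T\big(\ln(1/\kappa)-2+2\kappa\big)\ge(M+N)\ln(1+\mu)$;

(b) $T(1-\kappa)^2\ge7\sqrt M\,(M+N)\big(1+\ln(1+\mu)\big)$.

Then USTM achieves capacity:
$$C=\frac1T\,\mathbb E\,\Psi(Y)-\alpha N\Big(1-\frac MT\Big),\qquad Y\sim f. \tag{5}$$
Every capacity-achieving input satisfies $X^HX=\mu I$ almost surely.

*Proof:* See Appendix A.

For any $M$, $N$, and $\rho$, condition (b) holds for all large $T$. USTM has constant energy, so (5) is also the capacity under the per-interval constraint of [1].

**Theorem 2.** Let $M$ and $N$ be arbitrary, and let $T>m+N$. There is a finite $\rho_0$ such that USTM on $m$ transmit antennas achieves capacity for every $\rho\ge\rho_0$.

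*Proof:* See Appendix B.

By [6], the range of $T$ in Theorem 2 cannot in general be extended to $T<m+N$.

## VI. Short Packets

### A. Tightness of the DT and MC Bounds

Let $\gamma_\epsilon$ be the $\epsilon$-quantile of $\sum_{k=1}^l\imath_{0,k}$, and let $V=\operatorname{Var}(\imath_0/T)$.

**Theorem 3.** Fix $M$, $N$, $\rho$, and $0<\epsilon<1$. There are constants $l_0$ and $K$ such that the following statements hold for every $l\ge l_0$ and every $T$ satisfying the hypotheses of Theorem 1.

1. The supremum in (2) is attained at $\Sigma_1=\dots=\Sigma_l=\mu I$.
2. The bounds satisfy
$$\gamma_\epsilon-K\le nR_{\rm DT}\le nR^*\le nR_{\rm MC}\le\gamma_\epsilon+\ln n+K .$$
3. With $C$ as in (5),
$$\Big|R^*-C+\sqrt{V/l}\;Q^{-1}(\epsilon)\Big|\le K\Big(\frac1l+\frac{\ln n}n\Big).$$

*Proof:* See Appendix C.

Neither $l_0$ nor $K$ depends on $T$.

### B. Optimal Number of Diversity Branches

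Let $C_0$ and $V_0$ be the mean and variance of $\ln\det(I+\frac\rho MH^HH)$, so that $C_0$ is the coherent capacity. Let $\nu=m(2M-m)/2$.

**Theorem 4.** Fix $M$, $N$, and $\rho$. As $T\to\infty$,
$$C=C_0-\nu\,\frac{\ln T}T+O\Big(\frac1T\Big),\qquad V\to V_0. \tag{6}$$
Let $0<\epsilon<1/2$ and $z=Q^{-1}(\epsilon)$. There are constants $l_1,T_1$ such that, as $n\to\infty$,
$$\max_{l\ge l_1,\ T\ge T_1,\ lT\le n}\frac{lT}{n}R^*(l,T,\epsilon,\rho)=C_0-(1+o(1))\Big(\frac{9\nu V_0z^2\ln n}{4n}\Big)^{1/3}.$$
Every maximizer satisfies
$$T^*\sim\Big(\frac{2\nu\ln n}{3z\sqrt{V_0}}\Big)^{2/3}n^{1/3},\qquad l^*\sim n/T^*. \tag{7}$$

*Proof:* See Appendix D.

At the optimum, channel estimation accounts asymptotically for one third of the rate loss, and limited diversity for two thirds.

## VII. Numerical Examples

Substitution in (a) and (b) shows that (5) is the exact capacity in the following cases.

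| $M\times N$ | SNR | Condition | Coherence interval |
|---|---|---|---|
| $1\times1$ | 20 dB | (a) | $T\ge29$ |
| $2\times2$ | 30 dB | (a) | $T\ge22$ |
| $2\times2$ | 20 dB | (a) | $T\ge230$ |
| $4\times4$ | 30 dB | (a) | $T\ge65$ |
| $2\times32$ | 6 dB | (a) | $T\ge400$ |
| $2\times2$ | 6 dB | (b) | $T\ge2500$ |

The conditions are only sufficient. They do not cover the 168-symbol packets at 6 dB plotted in [1].

## VIII. Conclusions

USTM is exactly capacity-achieving for long coherence intervals at any SNR, and at high SNR when $T>m+N$. Under the conditions of Theorem 1, it is also optimal to within $\ln n+O(1)$ nats for packets spanning sufficiently many intervals, and the best split of a packet follows a cube-root law.

We have not computed $l_0$ or $K$, and we do not treat $l<l_0$. The exact boundary of the region in which USTM is optimal remains open.

## Appendix A: Proof of Theorem 1

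Write $\mathbb E\,\Omega=\bar\omega I$, $\mathbb E\Lambda=\lambda I$, and $F(\Delta)=\mathbb E\operatorname{tr}\phi(\Omega\Delta)$. By (4),
$$\mathbb E\,\imath_\Sigma\le\mathbb E\,\imath_0+\lambda\operatorname{tr}\Delta-\big[TF(\Delta)-(M+N)\operatorname{tr}\phi(\Delta)\big]. \tag{8}$$
The term $(1-\alpha)U_0^HYY^HU_0$ in $\Lambda$ has mean $NI$, so
$$\lambda\ge T\bar\omega-M. \tag{9}$$
We shall prove that, for some $\vartheta>1$ and all diagonal $\Delta\succeq-\alpha I$,
$$TF(\Delta)\ge\vartheta\,(M+N)\operatorname{tr}\phi(\Delta). \tag{10}$$

*Step 1: the overlap.* By invariance, we may take $U_0$ isotropic. Put $\hat P=\mathbb E_Y P=\mathbb E[P_0\mid Y]$. For any Hermitian function $\Pi$ of $Y$, the Cauchy–Schwarz inequality gives
$$M\bar\omega=\mathbb E\|\hat P\|^2\ge\frac{(\mathbb E\operatorname{tr}P_0\Pi)^2}{\mathbb E\|\Pi\|^2}.$$
The choice $\Pi=I$ gives $\bar\omega\ge M/T$. Hence $\lambda\ge0$.

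For $\Pi=YY^H-NI$, we have $\mathbb E\operatorname{tr}P_0\Pi=NM\mu$ and $\mathbb E\|\Pi\|^2=N^2M\mu^2+N(T+M\mu)^2$. This gives $\bar\omega\ge1-\kappa_1$.

If $M\le N$, let $\Pi$ project onto the span of the first $M$ columns of $Y$. Then $\operatorname{tr}P_0\Pi=\operatorname{tr}S_1(S_1+S_2)^{-1}$. Here $S_1=(1+\mu)Z^HZ$ with $Z$ standard Gaussian of size $M\times M$, and $S_2$ is independent of $S_1$ with mean $(T-M)I$. By convexity in $S_2$,
$$\mathbb E\operatorname{tr}P_0\Pi\ge M-\mathbb E\operatorname{tr}(I+aZ^HZ)^{-1},\qquad a=\rho/M .$$
Each diagonal entry of the inverse is at most $1/(1+aE)$, where $E$ is the squared distance of one column of $Z$ from the span of the others. This distance is standard exponential, so $\mathbb E[1/(1+aE)]\le a^{-1}\ln(1+a)$. Therefore $\bar\omega\ge(1-\kappa_2/2)^2\ge1-\kappa_2$.

In all cases, $\bar\omega\ge1-\kappa$.

*Step 2: condition (a).* Put $y_i=1+\Delta_{ii}\ge1/(1+\mu)$, and note that $\kappa\ge1/(1+\mu)$. Let $\tilde y_i=\max\{y_i,\kappa\}$ and $D=\operatorname{diag}(\tilde y_i)$. Then
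$$\ln\det(I+\Omega\Delta)\le\ln\det(I+\Omega(D-I))\le\ln\det D+\operatorname{tr}\{(I-\Omega)(D^{-1}-I)\}.$$
The second inequality uses $I+\Omega(D-I)=[I+(I-\Omega)(D^{-1}-I)]D$. Consequently,
$$F(\Delta)\ge\sum_i\big[y_i-1-\ln\tilde y_i-(1-\bar\omega)(y_i+1/\tilde y_i-2)\big].$$
Since $y_i+1/\tilde y_i\ge2$, we may replace $1-\bar\omega$ by $\kappa$. Call the resulting summand $\Xi(y_i)$.

For $1/(1+\mu)\le y\le\kappa$,
$$\Xi(y)\ge\ln(1/\kappa)-2+2\kappa,\qquad \phi(y-1)\le\ln(1+\mu)-\alpha. \tag{11}$$
Thus (a) gives $T\Xi(y)\ge\vartheta(M+N)\phi(y-1)$ on this interval, with $\vartheta=\ln(1+\mu)/(\ln(1+\mu)-\alpha)$.

For $y\ge\kappa$, we have $\Xi(y)=\phi(y-1)-\kappa(y-1)^2/y$. The ratio $\Xi(y)/\phi(y-1)$ increases with $y$, because
$$\frac{y\,\phi(y-1)}{(y-1)^2}=\int_0^1\frac{uy}{1+u(y-1)}\,du$$
does. The inequality therefore extends to all $y\ge\kappa$, which proves (10).

*Step 3: condition (b).* For $M\ge2$, unitary invariance gives
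$$\mathbb E\operatorname{tr}(\Omega\Delta)^2=b_1\|\Delta\|^2+b_2(\operatorname{tr}\Delta)^2,$$
where $b_1=\mathbb E\,\Omega_{11}\Omega_{22}\ge b_2=\mathbb E|\Omega_{12}|^2$ and $b_1+b_2=\mathbb E\,\Omega_{11}^2\ge\bar\omega^2$. Hence
$$\mathbb E\operatorname{tr}(\Omega\Delta)^2\ge\tfrac12\bar\omega^2\|\Delta\|^2, \tag{12}$$
and this clearly holds for $M=1$ too.

Let $s=\max\{1,\|\Delta\|_{\rm op}\}$. For $x\le s$ we have $\phi(x)\ge s\phi(x/s)\ge(1-\ln2)x^2/s$. Thus
$$F(\Delta)\ge\frac{1-\ln2}{2s}\,\bar\omega^2\|\Delta\|^2 .$$
For $x\ge-\alpha$ we have $\phi(x)\le(1+\ln(1+\mu))\min\{x^2,|x|\}$. Thus
$$\operatorname{tr}\phi(\Delta)\le\big(1+\ln(1+\mu)\big)\sqrt M\,\|\Delta\|^2/s. \tag{13}$$
Condition (b) now gives (10) with $\vartheta=7(1-\ln2)/2>1$.

*Step 4: conclusion.* Every admissible input has $\mathbb E\operatorname{tr}\Delta\le0$. By the duality bound [15] with output density $f$, and by (8) and (10),
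$$I(X;Y)\le\mathbb E\,\imath_0-(\vartheta-1)(M+N)\,\mathbb E\operatorname{tr}\phi(\Delta).$$
USTM has mutual information $\mathbb E\,\imath_0$. It is therefore optimal, and every optimal input has $\Delta=0$ almost surely. Finally, $\imath_0=\Psi(Y)-\alpha\|P_0^\perp Y\|^2$, which gives (5). ∎

## Appendix B: Proof of Theorem 2

If $M\le N$, then $\ln(1/\kappa)\sim\ln\rho$ as $\rho\to\infty$. Hence (a) holds for large $\rho$ when $T>M+N$.

Now let $M>N$ and $T>2N$. Define $f,\Psi,\mu,\kappa,\lambda$ for USTM on $N$ antennas, and take $\rho$ large enough that (a) holds for the $N\times N$ channel. By (9), we may also assume $\lambda\ge N$.

Consider an input for which $XX^H$ has eigenvalues $\sigma_1\ge\dots\ge\sigma_T$. The divergence of its output law from $f$ is
$$\mathcal D(\sigma)=\mathbb E\,\Psi(G)+N\sum_i\Big[\frac{\sigma_i}{1+\mu}-\ln(1+\sigma_i)\Big]+\text{const}.$$
Here $G=\sum_i(1+\sigma_i)z_iz_i^H$, with independent $z_i\sim\mathcal{CN}(0,I_N)$. Let $\sigma'$ and $G'$ be obtained by setting $\sigma_j=0$ for $j>N$.

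The block $A$ of Section V-A now has the matrix beta density proportional to $(\det A)^{T-2N}$ on $0\prec A\prec I$. Substituting $A'=G^{1/2}AG^{1/2}$ gives
$$e^{-\Psi(G)}\propto(\det G)^{-(T-N)}\int_{0\prec A'\prec G}(\det A')^{T-2N}e^{-\alpha\operatorname{tr}A'}dA'.$$
The integral increases with $G$. Together with Hadamard's inequality, this yields
$$\Psi(G)-\Psi(G')\le(T-N)\sum_{j>N}\ln(1+\sigma_jx_j),\qquad x_j=z_j^H(G')^{-1}z_j\le1 .$$

Put $a=1+\sigma_N$. Then $ax_j\le z_j^H(\sum_{i\le N}z_iz_i^H)^{-1}z_j$. The right side is a Gamma variable of shape $N$ divided by an independent standard exponential. Hence $\Pr\{x_j>u\}\le\min\{1,N/(au)\}\le\sqrt{N/(au)}$, and
$$\mathbb E\ln(1+\sigma_jx_j)\le\sqrt{\frac Na}\int_0^1\frac{\sigma_j\,du}{\sqrt u\,(1+\sigma_ju)}\le\sqrt{\frac Na}\,\min\{2\sigma_j,\pi\sqrt{\sigma_j}\}.$$
The ratio of the last expression to $\ln(1+\sigma_j)$ tends to zero as $a\to\infty$, uniformly over $0<\sigma_j\le a$. So there is an $a_0>1$, depending only on $T$ and $N$, such that
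$$\mathcal D(\sigma)\le\mathcal D(\sigma')+\frac{\lambda}{1+\mu}\sum_{j>N}\sigma_j+\mathbf 1\{a<a_0\}\,T^2\ln a_0 .$$
For $a<a_0$ we used only $x_j\le1$.

Apply (8) to $\sigma'$. The bracket in (8) is nonnegative. If $a<a_0$ and $\rho$ is large, then $a/(1+\mu)\le\kappa$. By Step 2 of Appendix A and (11), the bracket is then at least
$$T(\ln(1/\kappa)-2)-2N\ln(1+\mu).$$
This tends to infinity with $\rho$, so it eventually exceeds $T^2\ln a_0$. For large $\rho$ and every input, therefore,
$$\mathcal D(\sigma)\le\mathbb E\,\imath_0+\lambda\,\frac{\|X\|^2-T\rho}{1+\mu}.$$
The duality bound completes the proof. ∎

## Appendix C: Proof of Theorem 3

Below, $c$ and $K$ denote positive constants that depend only on $M,N,\rho,\epsilon$ and may change from line to line. Since $\operatorname{tr}\Sigma=T\rho$, we have $\operatorname{tr}\Delta=0$ and $\|\Delta\|_{\rm op}\le M$. Put $J_\Sigma=\imath_\Sigma/T$ and $J_0=\imath_0/T$.

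*Step 1: regularity, uniformly in $T$ and $\Sigma$.* With independent $z_i\sim\mathcal{CN}(0,I_N)$, (3) gives
$$\imath_\Sigma=\Psi(G)+\sum_{i\le M}\Delta_{ii}\|z_i\|^2-\alpha\sum_{i>M}\|z_i\|^2-N\ln\det(I+\Delta),$$
where $G=\sum_{i\le M}(1+\sigma_i)z_iz_i^H+\sum_{M<i\le T}z_iz_i^H$. Since $0\le\Psi(G)\le\operatorname{tr}G$, we get $\mathbb E|J_\Sigma|^3\le K$.

Next, let $g$ be an eigenvalue of $Y^HY$, with left singular vector $v$, and put $b=\mathbb E_Y[v^HP^\perp v]$. Then $\partial\Psi/\partial g=\alpha b$. Apply Lemma 1 with $B^2=I-\delta vv^H$, drop the nonpositive trace term, and let $\delta\downarrow0$. This gives $\alpha gb\ge T(1-b)-M$. Hence
$$\nabla\Psi(G)\succeq\frac{\alpha(T-M)}{T+\operatorname{tr}G}\,I. \tag{14}$$

Order the antennas so that $\sigma_1\ge\mu$, and hence $\Delta_{11}\ge0$. Condition on everything except $S=\|z_1\|^2$, which has a Gamma density $p$ of shape $N$. Then $J_\Sigma=j(S)$ with $j$ concave and increasing. By (14),
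$$1/j'(S)\le K(1+S+\operatorname{tr}G_0/T),$$
where $G_0$ is $G$ without its first term.

The conditional density of $J_\Sigma$ at $j(S)$ is $p(S)/j'(S)$. Because $1/j'$ is nondecreasing, integration by parts bounds its total variation by $2\int|p'|/j'$. Averaging shows that the density of $J_\Sigma$ has total variation at most $K$.

In particular, this density is bounded by $K$, so $\operatorname{Var}J_\Sigma\ge c$. The characteristic function satisfies
$$|\mathbb E\,e^{iuJ_\Sigma}|\le\min\{e^{-c\min\{u^2,1\}},\,K/|u|\}.$$
The first bound follows from Taylor expansion for small $u$. For other $u$, it follows from the bounds on the density and the moments.

Let $Z$ be a sum of $l-1$ or $l$ independent variables of this kind, with variance $v$, so that $cl\le v\le Kl$. For large $l$, Fourier inversion, as in the local limit theorem [18, Ch. VII], gives
$$\sup|f_Z'|\le\frac Kl,\qquad \sup_x\Big|f_Z(x)-\frac{e^{-(x-\mathbb EZ)^2/2v}}{\sqrt{2\pi v}}\Big|\le\frac Kl. \tag{15}$$

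*Step 2: one block.* We claim that
$$J_\Sigma\le J_0+\xi,\qquad \xi=\operatorname{tr}(\Delta\Lambda)/T-\zeta,\qquad |\zeta|\le K\|\Delta\|^2,\qquad \mathbb E\zeta\ge c\|\Delta\|^2. \tag{16}$$
For large $T$, take
$$\zeta=\frac{\phi(M)}{M^2}\,\mathbb E_Y\operatorname{tr}(\Omega\Delta)^2-\frac{M+N}T\operatorname{tr}\phi(\Delta),$$
and use (4), (12), and (13). For the finitely many remaining $T$, replace the first term by $\mathbb E_Y\operatorname{tr}\phi(\Omega\Delta)$, and use (4) and (10).

By Lemma 2, $\mathbb E[\operatorname{tr}(\Delta\Lambda)\mid J_0]=0$. Also $\|\Lambda\|\le K(T+\|Y\|^2)$, so $\mathbb E\xi^2\le K\|\Delta\|^2$. Note that (16) implies $\mathbb EJ_\Sigma\le\mathbb EJ_0=C$.

*Step 3: comparison of the sums.* Let $x$ be such that $\Pr\{\sum_kJ_{0,k}\le x\}$ lies in $[\epsilon/2,(1+\epsilon)/2]$. Then $|x-lC|\le K\sqrt l$. We show that, for large $l$,
$$\Pr\Big\{\sum_kJ_{\Sigma_k}\le x\Big\}\ge\Pr\Big\{\sum_kJ_{0,k}\le x\Big\}. \tag{17}$$
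Suppose first that $\sum_k\mathbb EJ_{\Sigma_k}\le lC-K'\sqrt l$, with $K'$ a sufficiently large constant. Then the left side of (17) exceeds $(1+\epsilon)/2$ by Chebyshev's inequality.

Otherwise, replace $J_{0,k}$ by $J_{\Sigma_k}$ one block at a time, as in Lindeberg's method. At each step, let $Z$ be the sum of the other blocks, with distribution function $F_Z$. Its mean is within $K\sqrt l$ of $x$, so $f_Z(x)\ge c/\sqrt l$ by (15). By (16) and Taylor's formula, the replacement increases the probability by at least
$$\begin{aligned}
\mathbb E[F_Z(x-J_0-\xi)-F_Z(x-J_0)]
&\ge\mathbb E[f_Z(x-J_0)\zeta]-\tfrac12\sup|f_Z'|\,\mathbb E\xi^2\\
&\ge f_Z(x)\,\mathbb E\zeta-\sup|f_Z'|\big(\mathbb E|J_0\zeta|+\tfrac12\mathbb E\xi^2\big)\\
&\ge\|\Delta_k\|^2\Big(\frac c{\sqrt l}-\frac Kl\Big).
\end{aligned}$$
This is nonnegative for $l\ge l_0$, which proves (17).

*Step 4: the bounds.* By (15), the density of $\sum_k\imath_{0,k}$ is at most $K/(T\sqrt l)$ everywhere. It is at least $c/(T\sqrt l)$ within distance $T\sqrt l$ of $\gamma_\epsilon$.

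For $\Sigma_k=\mu I$, the objective in (2) at $\gamma=\gamma_\epsilon+1$ is therefore at most $\gamma_\epsilon+\ln(T\sqrt l)+K$. The objective is infinite for $\gamma\le\gamma_\epsilon$ and is always at least $\gamma$. Its infimum may thus be restricted to
$$\gamma_\epsilon<\gamma\le\gamma_\epsilon+\ln(T\sqrt l)+K.$$
For large $l$, (17) applies throughout this interval. This proves statement 1 and the upper bound in statement 2.

If $\ln(L-1)\le\gamma$, the left side of (1) is at most $\Pr\{\sum_k\imath_{0,k}\le\gamma\}+K/(T\sqrt l)$. This is at most $\epsilon$ for $\gamma=\gamma_\epsilon-K''$ with a large constant $K''$. The lower bound in statement 2 follows.

Finally, the Berry–Esseen theorem gives $\gamma_\epsilon/T=lC-\sqrt{lV}\,Q^{-1}(\epsilon)+O(1)$, uniformly in $T$. This proves statement 3. ∎

## Appendix D: Proof of Theorem 4

*Step 1: the capacity.* Let $\Gamma=I+\frac\rho MH^HH$. Let $g_H$ be the density of a $T\times N$ matrix with independent Gaussian rows of covariance $\Gamma$, and put $\bar g=\mathbb E\,g_H$.

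We consider two inputs: USTM, and the input with independent $\mathcal{CN}(0,\rho/M)$ entries. In this step, $f$ denotes the output density of whichever input is used. For both inputs,
$$\mathbb E[Y^HY\mid H]=T\Gamma,\qquad \mathbb E\big[\|Y^HY-T\Gamma\|^2\mid H\big]\le KT(1+\|H\|^4). \tag{18}$$
The information density equals $A_1-A_2+A_3-A_4$, where
$$A_1=\ln\frac{f(Y|X,H)}{g_H(Y)},\quad A_2=\ln\frac{f(Y|X,H)}{f(Y|X)},\quad A_3=\ln\frac{g_H(Y)}{\bar g(Y)},\quad A_4=\ln\frac{f(Y)}{\bar g(Y)}.$$
Three of the means are immediate:

- $\mathbb EA_1=TC_0$ for both inputs.
- $\mathbb EA_2=N\,\mathbb E\ln\det(I+X^HX)\le MN\ln(1+\mu)$, with equality for USTM.
- $\mathbb EA_4\ge0$, with equality for the Gaussian input.

The term $A_3$ is a redundancy of the kind studied by Clarke and Barron [17], and we bound it directly. Write $H^HH=R^HR$, with $R$ upper trapezoidal of size $m\times N$ and with positive diagonal. The matrix $R$ has $d=m(2N-m)$ real coordinates, which are independent chi and Gaussian variables. Let $\pi$ be their joint density.

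Restrict the integral defining $\bar g$ to $R'\in R+[0,T^{-1/2}]^d$, and apply Jensen's inequality:
$$A_3\le\frac d2\ln T+\operatorname{avg}_{R'}\Big[-\ln\pi(R')+T\|\Gamma-\Gamma'\|^2+\|\Gamma-\Gamma'\|\,\|Y^HY-T\Gamma\|\Big].$$
Here $\Gamma'$ corresponds to $R'$. We used that, for $\Gamma,\Gamma'\succeq I$, the divergence between the two Gaussian laws is at most $\|\Gamma-\Gamma'\|^2$, and $\|\Gamma^{-1}-\Gamma'^{-1}\|\le\|\Gamma-\Gamma'\|$. Since $\|\Gamma-\Gamma'\|\le K(1+\|R\|)T^{-1/2}$, (18) gives, for both inputs,
$$\mathbb E[A_3]^+\le\frac d2\ln T+O(1).$$

For the Gaussian input, $\mathbb EA_3=I(H;Y)$. Let $\theta\in\mathbb R^d$ collect the entries on and above the diagonal in the first $m$ rows of $H^HH$. The map $R\mapsto\theta$ is injective and its Jacobian is a monomial in the diagonal entries of $R$, so $\theta$ has finite differential entropy. By (18), $\theta$ can be estimated from $Y$ with mean-square error $O(1/T)$. Hence $I(H;Y)\ge\frac d2\ln T-O(1)$.

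For large $T$, Theorem 1 says that $TC$ equals the mutual information of USTM. It is also at least that of the Gaussian input. Therefore
$$TC=TC_0-(MN-d/2)\ln T+O(1),$$
and $MN-d/2=\nu$.

*Step 2: the variance.* Return to USTM. By (18), $\mathbb E|A_1-T\ln\det\Gamma|=O(\sqrt T)$. The negative parts of the log-likelihood ratios $A_2$ and $A_4$ have mean at most one. Thus $\mathbb E[J_0-\ln\det\Gamma]^+\to0$.

Since $\mathbb EJ_0\to C_0$, it follows that $J_0\to\ln\det\Gamma$ in $L^1$. Third moments are bounded, so $V\to V_0$. This proves (6).

*Step 3: the optimum.* By Theorem 3 and (6), uniformly for large $l$ and $T$,
$$lT(C_0-R^*)=\nu\,l\ln T+zT\sqrt{lV}+O(l+T).$$
Choose $l_1$ and $T_1$ so that the remainder is at most half the sum of the first two terms.

Taking $T$ as in (7), rounded to an integer, and $l=\lfloor n/T\rfloor$ gives
$$nC_0-lTR^*\sim\big(\tfrac94\nu V_0z^2n^2\ln n\big)^{1/3}.$$
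At any maximizer, therefore, $n-lT$, $l\ln T$, and $T\sqrt l$ are all $O(n^{2/3}(\ln n)^{1/3})$. This forces $lT\sim n$ and $\ln T\sim\frac13\ln n$, and so
$$nC_0-lTR^*\ge(1+o(1))\Big(\frac{\nu n\ln n}{3T}+z\sqrt{V_0nT}\Big).$$
The expression in parentheses is minimized at the value of $T$ in (7), where it equals $(\frac94\nu V_0z^2n^2\ln n)^{1/3}$. It is asymptotic to this minimum only when $T$ is asymptotic to that value. ∎
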